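\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sym}{\mathcal{A}}
\newcommand{\Eul}{\mathcal{E}}
\newcommand{\Bes}{\mathcal{B}}
\newcommand{\dx}{d^{\times}}

\begin{document}

\title[A rank two product formula]{A positive product formula for Jack polynomials with one argument of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
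  We prove that the product of the values of a normalized Jack polynomial at two points is its integral against a probability measure depending only on the points, provided all but two coordinates of one point coincide. This holds in any number of variables and for every real parameter $\theta\ge 1/2$, on the positive orthant and on the torus, and it passes to Bessel functions of type $A$. It settles the rank two case of the positivity conjecture for $\beta$-sums and $\beta$-products of spectra in the range $\beta=2\theta\ge 1$.
\end{abstract}

\maketitle

%
\section{Introduction}
%

A spherical function $\varphi$ on a symmetric space with isotropy group $K$ satisfies $\varphi(g)\varphi(h)=\int_K\varphi(gkh)\,dk$. For positive definite $N\times N$ matrices over the real numbers, complex numbers or quaternions, the polynomial spherical functions are the \emph{normalized Jack polynomials} $J_\lambda(x)=P_\lambda(x;\theta)/P_\lambda(1^N;\theta)$ in the eigenvalues, with $\theta=1/2$, $1$ or $2$, respectively. For these values of $\theta$ we therefore have a \emph{product formula}
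\begin{equation}
  J_\lambda(x)\,J_\lambda(y)=\int J_\lambda(z)\,\pi_{x,y}(dz)\qquad\text{for all }\lambda,
  \label{e:product}
\end{equation}
where $\pi_{x,y}$ is the law of the spectrum of a product of two matrices with spectra $x$ and $y$ and independent, uniformly random eigenvectors. The dual compact spaces give \eqref{e:product} for $x,y$ on the torus $\T^N$. Replacing products of matrices by sums gives the analogous formula for the multivariate \emph{Bessel functions} $\Bes(a,x)$.

Jack polynomials and Bessel functions exist for every $\theta>0$, although the matrices do not. The left side of \eqref{e:product} still defines a linear functional on symmetric polynomials, and the question is whether that functional is positive. R\"osler \cite{Ros03} raised this question for the Bessel functions of Dunkl theory. Gorin and Marcus \cite{GM20} use these functionals to define sums and products of spectra for general $\beta=2\theta$, and they discuss the following conjecture.

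\begin{conjecture*}[\cite{Ros03,GM20}]
  For $\theta>0$ and $x,y\in\R_{>0}^N$, there is a probability measure $\pi_{x,y}$ satisfying \eqref{e:product}. The same holds for Bessel functions and $x,y\in\R^N$.
\end{conjecture*}

This is a continuous counterpart of the positivity conjectures for the structure constants of Jack and Macdonald polynomials \cite{Sta89,Mat19}.

Say that $y$ has \emph{rank at most $r$} if at least $N-r$ of its coordinates are equal. For arbitrary $N$, we know of two cases of the conjecture in the literature. One is $\theta\in\{1/2,1,2\}$, as above. The other is rank one, for all $\theta$, where $\pi_{x,y}$ is given by the interlacing density of Dixon \cite{Dix05} and Anderson \cite{And91}; see Forrester and Rains \cite{FR05,FR06}. For $N=2$ the rank one case amounts to Gegenbauer's product formula.

In this paper we treat rank two, with no restriction on $N$ or on $x$.

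\begin{theorem*}
  Let $\theta\ge1/2$, and let $x,y$ both lie in $\R_{>0}^N$ or both lie in $\T^N$. If $y$ has rank at most two, then \eqref{e:product} holds for a unique compactly supported probability measure $\pi_{x,y}$ on unordered $N$-tuples. For $x,y\in\R^N$ with $y$ of rank at most two, the Bessel functions also have a positive product formula.
\end{theorem*}

The proof constructs the measure. Two rank one multiplications in succession, $x\to\kappa\to z$, multiply $x$ by a \emph{random} element of rank two. For matrices, that element is determined by the angle between the two vectors used, and conditioning on the angle isolates a single $y$. For general $\theta$ there are no vectors. We keep the intermediate spectrum $\kappa$, read off from it two probability vectors $p$ and $q$, and record as the squared cosine of the angle
\begin{equation}
  c=\Bigl|\sum_{j=1}^N\sqrt{p_jq_j}\;\xi_j\Bigr|^2,
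  \label{e:walk}
\end{equation}
where the $\xi_j$ are independent uniform unit vectors in dimension $2\theta$. Kingman \cite{Kin63} showed that the length of such a walk is a genuine random variable in every real dimension $2\theta\ge1$. An integration by parts in $\kappa$ then proves that conditioning on $c$ has the required effect.

We do not prove the whole conjecture. Our argument gives no positivity for $\theta<1/2$ or in rank three and higher, and we make no claim about the structure constants of \cite{Sta89}. The hypothesis $\theta\ge1/2$ enters only through Kingman's walk. The underlying identity, Theorem~\ref{thm:moments}, holds for every $\theta>0$.

%
\section{Multiplication in rank one}
%
\label{sec:rankone}

This section fixes notation and derives the rank one product formula in the form we need. The results are known, and we include proofs in order to treat the orthant and the torus together.

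\subsection{Jack polynomials}

Fix $N\ge2$ and $\theta>0$. Let $G$ be either $\R_{>0}$ or the unit circle $\T$, with arc length $|dt|$ and Haar measure $\dx t=|dt|/|t|$. A \term{configuration} is a point of $G^N$ up to order. Integrals over configurations are taken over a fundamental domain for the symmetric group. We write
\[
  \chi_x(\zeta)=\prod_j(\zeta-x_j),\qquad \Pi(x)=\prod_j x_j,\qquad \Delta(x)=\prod_{j<l}(x_l-x_j).
\]

Let $P_\lambda$ be the monic Jack polynomial with parameter $\theta=1/\alpha$ \cite[VI.10]{Mac95}. It is homogeneous, has nonnegative coefficients, and is unchanged by appending a variable equal to zero. In $N$ variables we have $P_{\lambda+1^N}=\Pi\cdot P_\lambda$. This rule extends $P_\lambda$ and $J_\lambda=P_\lambda/P_\lambda(1^N)$ to all weakly decreasing $\lambda\in\mathbb{Z}^N$. The $J_\lambda$ then form a basis of the algebra $\Sym$ of symmetric Laurent polynomials over $\C$.

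\begin{definition}
  For configurations $x,y$, the \term{product functional} $\Lambda_{x,y}:\Sym\to\C$ is the linear map with $\Lambda_{x,y}(J_\lambda)=J_\lambda(x)J_\lambda(y)$.
\end{definition}

Our only further input about Jack polynomials is the integral representation of Okounkov and Olshanski \cite[\S6]{OO97}.

\begin{proposition}[\cite{OO97}]
  For each partition $\mu$ with at most $N$ parts, there is a constant $C_\mu>0$ such that for all real $x_0<x_1<\cdots<x_N$,
  \[
    P_\mu(x_0,\ldots,x_N)=C_\mu\,\Delta(x_0,\ldots,x_N)^{1-2\theta}\int P_\mu(\kappa)\,\Delta(\kappa)\prod_{j=0}^N\prod_{l=1}^N|x_j-\kappa_l|^{\theta-1}\,d\kappa,
  \]
  where the integral is over $x_0<\kappa_1<x_1<\cdots<\kappa_N<x_N$.
  \label{prop:OO}
\end{proposition}

\subsection{Interlacing}

Let $\Sigma$ be the open simplex of vectors $w\in\R_{>0}^N$ with sum $1$. A \term{Dirichlet vector} is a random element of $\Sigma$ with density $C^{-1}\prod_j w_j^{\theta-1}$, where $C=\Gamma(\theta)^N/\Gamma(N\theta)$.

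\begin{definition}
  For $x\in G^N$, $t\in G$ and $w\in\Sigma$, the \term{step} $R(x;t,w)$ is the multiset $\kappa$ determined by
  \begin{equation}
    \frac{\chi_\kappa(\zeta)}{\chi_x(\zeta)}=1-(t-1)\sum_{j=1}^N\frac{w_jx_j}{\zeta-x_j}.
    \label{e:step}
  \end{equation}
\end{definition}

Setting $\zeta=0$ gives $\Pi(\kappa)=t\,\Pi(x)$. When the $x_j$ are distinct, taking residues gives
\begin{equation}
  (t-1)\,w_j=-\frac{\chi_\kappa(x_j)}{x_j\,\chi_x'(x_j)}.
  \label{e:weights}
\end{equation}
Two configurations \term{interlace} if their $2N$ points are distinct and alternate along $G$.

\begin{lemma}
  If the points of $x$ are distinct, then $(t,w)\mapsto R(x;t,w)$ is a bijection from $(G\setminus\{1\})\times\Sigma$ onto the set of configurations that interlace $x$.
  \label{lem:bijection}
\end{lemma}

\begin{proof}
  By partial fractions, each configuration $\kappa$ with $\Pi(\kappa)\ne\Pi(x)$ satisfies \eqref{e:step} for exactly one $t$ and one complex vector $w$ with sum $1$, namely $t=\Pi(\kappa)/\Pi(x)$ and the vector in \eqref{e:weights}. We must check that $w\in\Sigma$ corresponds to interlacing.

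  Let $G=\R_{>0}$ and $x_1<\cdots<x_N$. Suppose $w\in\Sigma$. The right side of \eqref{e:step} is monotone between its poles and tends to $1$ at infinity. So it has one root in each gap of $x$, and one more root, which lies above $x_N$ if $t>1$ and below $x_1$ if $t<1$. That root is positive because $\Pi(\kappa)>0$. Conversely, suppose $\kappa$ interlaces $x$. Then either $\kappa_j>x_j$ for all $j$ or $\kappa_j<x_j$ for all $j$. The right side of \eqref{e:weights} is positive in the first case and negative in the second, as is $t-1$.

  Let $G=\T$. Write $x_j=e^{\ii\alpha_j}$ with $\alpha_1<\cdots<\alpha_N<\alpha_1+2\pi$, and $t=e^{\ii\tau}$ with $0<\tau<2\pi$. At $\zeta=e^{\ii\phi}$, the right side of \eqref{e:step} equals
  \[
    e^{\ii\tau/2}\Bigl(\cos\tfrac{\tau}{2}-\sin\tfrac{\tau}{2}\sum_j w_j\cot\tfrac{\phi-\alpha_j}{2}\Bigr).
  \]
  For $w\in\Sigma$, this vanishes once on each arc between consecutive points of $x$. Conversely, let $\kappa_j=e^{\ii\phi_j}$ with $\alpha_1<\phi_1<\cdots<\alpha_N<\phi_N<\alpha_1+2\pi$. Then $\tau=\sum_j(\phi_j-\alpha_j)$ lies in $(0,2\pi)$, and \eqref{e:weights} becomes
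  \[
    w_j=\frac{\sin\frac{\phi_j-\alpha_j}{2}}{\sin\frac{\tau}{2}}\prod_{l\ne j}\frac{\sin\frac{\phi_l-\alpha_j}{2}}{\sin\frac{\alpha_l-\alpha_j}{2}}>0. \qedhere
  \]
\end{proof}

We number the points of $\kappa$ as in this proof, so that they depend continuously on $(t,w)$. For $G=\R_{>0}$, the ratios $\kappa_j/x_j$ lie on the same side of $1$ and have product $t$. Hence
\begin{equation}
  \min(1,t)\,x_j\le\kappa_j\le\max(1,t)\,x_j.
  \label{e:bound}
\end{equation}

\begin{lemma}[\cite{Dix05,And91,FR05,FR06}]
  Let $x$ have distinct points, let $w$ be a Dirichlet vector, and let $F\ge0$ be a measurable function of a configuration. Then
  \[
    C\int_G|t-1|^{N\theta-1}\,\E\,F\bigl(R(x;t,w)\bigr)\,|dt|=\int F(\kappa)\,K(x,\kappa)\,|d\kappa|,
  \]
  where $\kappa$ ranges over the configurations that interlace $x$, and
  \[
    K(x,\kappa)=|\Delta(\kappa)|\,|\Delta(x)|^{1-2\theta}\,|\Pi(x)|^{-\theta}\prod_{j,l}|x_j-\kappa_l|^{\theta-1}.
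  \]
  \label{lem:density}
\end{lemma}

\begin{proof}
  Put $a_j=(t-1)w_j$. By \eqref{e:weights} and the Cauchy determinant,
  \[
    \prod_j|a_j|=\frac{\prod_{j,l}|x_j-\kappa_l|}{|\Pi(x)|\,|\Delta(x)|^2},\qquad
    \Bigl|\det\frac{\partial a}{\partial\kappa}\Bigr|=\frac{|\Delta(\kappa)|}{|\Pi(x)|\,|\Delta(x)|}.
  \]
  The Jacobian of $a$ with respect to $(t,w_1,\ldots,w_{N-1})$ has modulus $|t-1|^{N-1}$. These are Jacobians of holomorphic maps, so their moduli govern the change of variables for both choices of $G$. Thus
  \[
    |t-1|^{N\theta-1}\prod_jw_j^{\theta-1}\,|dt|\,dw=\prod_j|a_j|^{\theta-1}\,\Bigl|\det\frac{\partial a}{\partial\kappa}\Bigr|\,|d\kappa|=K(x,\kappa)\,|d\kappa|,
  \]
  and Lemma~\ref{lem:bijection} identifies the domains.
\end{proof}

\subsection{The rank one formula}

A step with Dirichlet weights multiplies $x$ by $(t,1^{N-1})$, in the following sense.

\begin{proposition}
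  For $x\in G^N$, $t\in G$ and a Dirichlet vector $w$, we have
  \[
    \E\,J_\lambda\bigl(R(x;t,w)\bigr)=J_\lambda(x)\,J_\lambda(t,1^{N-1}).
  \]
  \label{prop:rankone}
\end{proposition}

\begin{proof}
  Since $\Pi(\kappa)=t\,\Pi(x)$, we may assume $\lambda$ is a partition. The coefficients of $\chi_\kappa$ are polynomials in $x,t,w$, so $F(x,t)=\E\,J_\lambda(R(x;t,w))$ is a polynomial in $x$ and $t$.

  Let $0<x_1<\cdots<x_N$ and $m\ge0$. Apply Proposition~\ref{prop:OO} with $x_0=0$ and $\mu=\lambda+m^N$, and divide by $\Pi(x)^m$. This gives
  \[
    P_\lambda(x)=C_\mu\int\Bigl(\frac{\Pi(\kappa)}{\Pi(x)}\Bigr)^{m+\theta-1}P_\lambda(\kappa)\,K(x,\kappa)\,d\kappa,
  \]
  where $0<\kappa_1<x_1<\cdots<\kappa_N<x_N$. By Lemma~\ref{lem:density},
  \[
    J_\lambda(x)=C\,C_\mu\int_0^1t^{m+\theta-1}(1-t)^{N\theta-1}F(x,t)\,dt.
  \]
  Both sides are polynomials in $x$, so this holds for all $x$. In particular it holds at $x=1^N$, where the step equals $(t,1^{N-1})$. Hence $F(x,t)-J_\lambda(x)J_\lambda(t,1^{N-1})$ is orthogonal to every power of $t$ for the weight $t^{\theta-1}(1-t)^{N\theta-1}$ on $(0,1)$. Being a polynomial in $t$, it vanishes.
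\end{proof}

Next we multiply two elements of rank one. Throughout the paper, for $t_1,t_2\in G$ we write
\begin{equation}
  \sigma=t_1t_2,\qquad D=(t_1-1)(t_2-1).
  \label{e:sigmaD}
\end{equation}
For $s\in[0,1]$, let $y(s)=(y_1,y_2,1^{N-2})$ be the configuration determined by
\begin{equation}
  y_1y_2=\sigma,\qquad (y_1-1)(y_2-1)=D\,(1-s).
  \label{e:ys}
\end{equation}
In particular $y(0)=(t_1,t_2,1^{N-2})$. Let $\gamma$ denote a random variable with the beta distribution of parameters $\theta$ and $(N-1)\theta$.

\begin{corollary}
  We have $J_\lambda(t_1,1^{N-1})\,J_\lambda(t_2,1^{N-1})=\E\,J_\lambda(y(\gamma))$.
  \label{cor:oneone}
\end{corollary}

\begin{proof}
  Take $x=(t_1,1^{N-1})$ and $t=t_2$ in Proposition~\ref{prop:rankone}. The coordinate $w_1$ has the law of $\gamma$. By \eqref{e:step}, $\chi_\kappa$ is $(\zeta-1)^{N-2}$ times a monic quadratic whose values at $0$ and $1$ are $\sigma$ and $D(1-w_1)$. Thus $\kappa=y(w_1)$.
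\end{proof}

%
\section{Recording the angle}
%
\label{sec:record}

Here we take two steps in succession and attach to them the walk \eqref{e:walk}. We then prove a divergence identity for the moments of the walk.

\subsection{Kingman's walk}

Write $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$.

\begin{definition}
  For $k\ge0$, the \term{moment polynomial} $M_k$ is
  \[
    M_k(\rho_1,\ldots,\rho_N)=k!\,(\theta)_k\sum_{n_1+\cdots+n_N=k}\ \prod_{j=1}^N\frac{\rho_j^{\,n_j}}{n_j!\,(\theta)_{n_j}}.
  \]
\end{definition}

Let $\Eul_j=\rho_j\,\partial/\partial\rho_j$. The operator $\Eul_j^2+(\theta-1)\Eul_j$ multiplies each term of $M_k$ by $n_j(n_j+\theta-1)$. Therefore, for $k\ge1$,
\begin{equation}
  \sum_j\Eul_jM_k=kM_k,\qquad \bigl(\Eul_j^2+(\theta-1)\Eul_j\bigr)M_k=k(k+\theta-1)\,\rho_j\,M_{k-1}.
  \label{e:bessel}
\end{equation}

For $\theta>1/2$, a \term{random cosine} is a random variable on $[-1,1]$ with density proportional to $(1-u^2)^{\theta-3/2}$. For $\theta=1/2$, it is a uniform sign.

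\begin{proposition}[\cite{Kin63}]
  Let $\theta\ge1/2$, let $r_1,\ldots,r_N\ge0$, and let $U_1,\ldots,U_N$ be independent random cosines. Define
  \begin{equation}
    c_0=0,\qquad c_j=c_{j-1}+r_j+2\sqrt{c_{j-1}r_j}\;U_j.
    \label{e:kingman}
  \end{equation}
  Then $0\le c_N\le\bigl(\sum_j\sqrt{r_j}\bigr)^2$ and $\E\,c_N^k=M_k(r_1,\ldots,r_N)$ for all $k\ge0$.
  \label{prop:kingman}
\end{proposition}

\begin{proof}
  The bounds follow from $(\sqrt{c_{j-1}}-\sqrt{r_j})^2\le c_j\le(\sqrt{c_{j-1}}+\sqrt{r_j})^2$. Let $\phi(u)=\sum_n u^n/(n!\,(\theta)_n)$, which is a normalized Bessel function of order $\theta-1$. Gegenbauer's product formula \cite[\S11.41]{Wat44} states that for $a,b\ge0$ and a random cosine $U$,
  \[
    \phi(ua)\,\phi(ub)=\E\,\phi\bigl(u(a+b+2\sqrt{ab}\,U)\bigr).
  \]
  For $\theta=1/2$ this is the addition formula for $\cosh$. By induction, $\E\,\phi(uc_N)=\prod_j\phi(ur_j)$. Now compare coefficients of $u^k$.
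\end{proof}

The hypothesis on $\theta$ is needed here. At $(1,1,0,\ldots,0)$ we have $M_1=2$ and $M_2=4+2/\theta$, whereas a measure on $[0,4]$ must satisfy $M_2\le4M_1$.

\subsection{Two steps}

For the rest of this section, $\theta>0$ is arbitrary and $x$ has distinct points.

\begin{definition}
  Let $t_1,t_2\in G\setminus\{1\}$, and let $w,q$ be independent Dirichlet vectors. The \term{two-step chain} from $x$ is
  \[
    \kappa=R(x;t_1,w),\qquad z=R(\kappa;t_2,q).
  \]
  Its \term{reverse weights} are the vector $p\in\Sigma$ with $x=R(\kappa;1/t_1,p)$. We write $pq=(p_1q_1,\ldots,p_Nq_N)$.
  \label{def:chain}
\end{definition}

The vector $p$ exists and is unique by Lemma~\ref{lem:bijection}, since interlacing is a symmetric relation. For matrices, $p_j$ and $q_j$ are the squared moduli of the coordinates of the two perturbing vectors in the eigenbasis belonging to $\kappa$. This use of the intermediate spectrum is in the spirit of Sklyanin's separation of variables \cite{Skl89}.

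The data $t_1,t_2,p,q$ are functions of the pair $(\kappa,z)$, and $\sigma=\Pi(z)/\Pi(x)$ depends only on $z$. Put $H=\chi_x\chi_z$ and
\[
  V(\kappa)=|\Delta(\kappa)|^{2-2\theta}\prod_j|\kappa_j|^{1-\theta}\,|H(\kappa_j)|^{\theta-1}.
\]
We apply Lemma~\ref{lem:density} twice, using $|dt_1|\,|dt_2|=|\sigma|\,\dx t_1\,\dx\sigma$. Whenever the left side converges absolutely, this gives
\begin{equation}
  C^2\iint|D|^{N\theta-1}\,\E\,F(\kappa,z)\;|\sigma|\,\dx t_1\,\dx\sigma
  =\int L(z)\Bigl(\int F(\kappa,z)\,V(\kappa)\,\dx\kappa\Bigr)|dz|.
  \label{e:twostep}
\end{equation}
Here $L(z)=|\Delta(z)|\,|\Delta(x)|^{1-2\theta}|\Pi(x)|^{-\theta}$, and the inner integral is over the configurations $\kappa$ that interlace both $x$ and $z$.

For almost every $z$, the polynomial $H$ has $2N$ distinct roots. The domain of the inner integral is then a finite disjoint union of \term{boxes} $I_1\times\cdots\times I_N$, where the $I_j$ are distinct components of the complement in $G$ of the roots of $H$. A point of $x$ and a point of $z$ lie between any two consecutive points of $\kappa$. So the intervals of a box have pairwise disjoint closures.

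\subsection{The divergence identity}

Let $\nabla=t\,d/dt$ be the invariant vector field on $G$. On the circle it is $-\ii\,d/d\tau$, where $t=e^{\ii\tau}$. Let $\nabla_j$ be the same field in the variable $\kappa_j$.

Fix $z$ as above and fix a box. On this box, regard $t_1=\Pi(\kappa)/\Pi(x)$, $t_2=\sigma/t_1$ and
\[
  \rho_j=D\,p_jq_j
\]
as functions of $\kappa$.

\begin{lemma}
  For $j\ne l$, we have
  \begin{align}
    \nabla_jV&=(\theta-1)\,V\,\frac{\nabla_j\rho_j}{\rho_j},\label{e:V}\\
    \nabla_j\rho_l&=\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\,\rho_l,\label{e:cross}\\
    \sum_j\nabla_j\rho_j&=t_2-t_1.\label{e:trace}
  \end{align}
  \label{lem:rho}
\end{lemma}

\begin{proof}
  Apply \eqref{e:weights} to the steps from $\kappa$ to $x$ and from $\kappa$ to $z$, and multiply. Since $1/t_1-1=-(t_1-1)/t_1$, we obtain
  \begin{equation}
    \rho_j=-\frac{t_1\,H(\kappa_j)}{\kappa_j^2\prod_{l\ne j}(\kappa_j-\kappa_l)^2}.
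    \label{e:rho}
  \end{equation}

  The ratio $t_1/\kappa_j$ does not depend on $\kappa_j$, so neither does $V/|\rho_j|^{\theta-1}$. Moreover, $D^2/\sigma$ is a positive real number for both choices of $G$. Hence $D$ and $\rho_j$ have constant argument on the box, and $\nabla_j\log|\rho_j|=\nabla_j\rho_j/\rho_j$. This proves \eqref{e:V}.

  For $l\ne j$, formula \eqref{e:rho} gives $\nabla_j\rho_l/\rho_l=1+2\kappa_j/(\kappa_l-\kappa_j)$, which is \eqref{e:cross}.

  Finally, \eqref{e:rho} shows that
  \[
    \nabla_j\rho_j=-t_1\operatorname*{Res}_{\zeta=\kappa_j}\frac{H(\zeta)}{\zeta\,\chi_\kappa(\zeta)^2}.
  \]
  This rational function is asymptotic to $1/\zeta$ at infinity, so its finite residues sum to $1$. Its residue at $0$ is $\Pi(x)\Pi(z)/\Pi(\kappa)^2=t_2/t_1$. Hence the left side of \eqref{e:trace} equals $-t_1(1-t_2/t_1)$.
\end{proof}

\begin{theorem}
  Let $k\ge1$, and let $\psi$ be a compactly supported $C^1$ function on $G$. On every box,
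  \[
    \int\Bigl((\nabla\psi)(t_1)\,M_k(\rho)+(k+\theta-1)(t_2-t_1)\,\psi(t_1)\,M_{k-1}(\rho)\Bigr)V\,\dx\kappa=0.
  \]
  \label{thm:divergence}
\end{theorem}

\begin{proof}
  Put $X_j=V\,\psi(t_1)\,(\Eul_jM_k)(\rho)$. We have $\nabla_j\psi(t_1)=(\nabla\psi)(t_1)$. By the chain rule, \eqref{e:V} and \eqref{e:cross},
  \[
    \frac{\nabla_jX_j}{V}=(\nabla\psi)\,\Eul_jM_k
    +\psi\,\frac{\nabla_j\rho_j}{\rho_j}\bigl(\Eul_j^2+(\theta-1)\Eul_j\bigr)M_k
    +\psi\sum_{l\ne j}\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\,\Eul_j\Eul_lM_k.
  \]
  By \eqref{e:bessel}, the middle term equals $k(k+\theta-1)\,\psi\,(\nabla_j\rho_j)\,M_{k-1}$. When we sum over $j$, the last terms cancel, being antisymmetric in $j$ and $l$. Using \eqref{e:bessel} for the first terms and \eqref{e:trace} for the middle ones, we find that $\sum_j\nabla_jX_j$ is $k$ times the integrand in the statement.

  It remains to show $\int\nabla_jX_j\,\dx\kappa=0$. By \eqref{e:bound}, or by compactness of $\T$, the support of $\psi(t_1)$ confines $\kappa$ to a compact subset of $G^N$. So any endpoint $0$ or $\infty$ of an interval plays no role. The intervals have disjoint closures, so by \eqref{e:rho} each $\rho_l$ is smooth up to the boundary of the box.

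  The function $V$ has only the integrable singularities $|H(\kappa_l)|^{\theta-1}$. The formula above shows that $\nabla_jX_j/V$ is bounded, so $\nabla_jX_j$ is integrable. Since $\Eul_jM_k$ is divisible by $\rho_j$, the function $X_j$ is $O(|H(\kappa_j)|^{\theta})$ when the other variables are fixed. It therefore vanishes at both ends of $I_j$. Integrating first in $\kappa_j$ gives zero.
\end{proof}

%
\section{Product formulas in rank two}
%
\label{sec:product}

We now compute the joint moments of the endpoint of the chain and the walk. From these we deduce positivity, first for Jack polynomials and then for Bessel functions.

\subsection{Joint moments}

Fix $x$ and $f\in\Sym$. For $y=(y_1,y_2,1^{N-2})$, the value $\Lambda_{x,y}(f)$ is a symmetric Laurent polynomial in $y_1,y_2$. We may therefore write
\[
  \Lambda_{x,y}(f)=h\bigl(y_1y_2,\,(y_1-1)(y_2-1)\bigr),
\]
where $h$ is a Laurent polynomial in its first argument and a polynomial in its second. By \eqref{e:ys}, we have $\Lambda_{x,y(s)}(f)=h(\sigma,D(1-s))$.

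\begin{theorem}
  Let $\theta>0$, let $x$ have distinct points, and let $t_1,t_2\in G\setminus\{1\}$. For all $f\in\Sym$ and $k\ge0$, the two-step chain satisfies
  \begin{equation}
    \E\bigl[f(z)\,M_k(pq)\bigr]=\E\bigl[\Lambda_{x,y(\gamma)}(f)\,\gamma^k\bigr].
    \label{e:moments}
  \end{equation}
  \label{thm:moments}
\end{theorem}

\begin{proof}
  Use $t=t_1$ and $\sigma$ as coordinates on $\Omega=\{(t,\sigma)\in G^2: t\ne1,\ t\ne\sigma\}$, and let $\nabla$ act on $t$. Then $D=\sigma+1-t-\sigma/t$, so $\nabla D=t_2-t_1$. Let $A_k$ and $B_k$ be the left and right sides of \eqref{e:moments}, each multiplied by $|D|^{N\theta-1}D^k$. These are continuous functions on $\Omega$, by dominated convergence. We prove $A_k=B_k$ by induction on $k$.

  For $k=0$, we may take $f=J_\lambda$. Two applications of Proposition~\ref{prop:rankone} give
  \[
    \E\,J_\lambda(z)=J_\lambda(x)\,J_\lambda(t_1,1^{N-1})\,J_\lambda(t_2,1^{N-1}).
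  \]
  By Corollary~\ref{cor:oneone}, this equals $\E\,\Lambda_{x,y(\gamma)}(J_\lambda)$.

  Let $k\ge1$, and let $\psi(t,\sigma)$ be a compactly supported $C^1$ function on $\Omega$. For almost every $z$, apply Theorem~\ref{thm:divergence} to $\psi(\,\cdot\,,\sigma)$ with $\sigma=\Pi(z)/\Pi(x)$. Sum over the boxes, multiply by $f(z)L(z)$, and integrate over $z$. Since $M_k(\rho)=D^kM_k(pq)$, formula \eqref{e:twostep} turns the result into
  \[
    \iint_\Omega\Bigl((\nabla\psi)\,A_k+(k+\theta-1)(\nabla D)\,\psi\,A_{k-1}\Bigr)|\sigma|\,\dx t\,\dx\sigma=0.
  \]
  The use of \eqref{e:twostep} is justified because $f(z)$, $M_k(pq)$ and $D^{\pm1}$ are bounded over the support of $\psi$. Thus, in the sense of distributions on $\Omega$,
  \begin{equation}
    \nabla A_k=(k+\theta-1)\,(\nabla D)\,A_{k-1}.
    \label{e:ode}
  \end{equation}

  The functions $B_k$ satisfy the same equation. Indeed, the part of $h$ of degree $n$ in its second argument contributes to $B_k$ a function of $\sigma$ and $n$ alone, multiplied by
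  \[
    |D|^{N\theta-1}D^{n+k}\,\E\bigl[\gamma^k(1-\gamma)^n\bigr]
    =|D|^{N\theta-1}D^{n+k}\,\frac{(\theta)_k\,((N-1)\theta)_n}{(N\theta)_{n+k}}.
  \]
  For fixed $\sigma$, the argument of $D$ is locally constant. So $\nabla$ multiplies this expression by $(N\theta+n+k-1)\,\nabla D/D$. The result is $(k+\theta-1)\nabla D$ times the same expression with $k-1$ in place of $k$.

  By induction, $\nabla(A_k-B_k)=0$. Since $A_k-B_k$ is continuous, for each $\sigma$ it is constant on every component of $G\setminus\{1,\sigma\}$. Each component has $1$ or $\sigma$ as an endpoint. As $t$ approaches that endpoint, both sides of \eqref{e:moments} remain bounded, while $|D|^{N\theta+k-1}$ tends to $0$. Hence the constant is $0$.
\end{proof}

\subsection{Jack polynomials}

From now on we assume $\theta\ge1/2$.

\begin{definition}
  The \term{recording variable} $c$ of a two-step chain is the value $c_N$ in \eqref{e:kingman} for $r=pq$, where the random cosines are independent of $w$ and $q$.
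\end{definition}

By Proposition~\ref{prop:kingman} and the Cauchy--Schwarz inequality, $0\le c\le1$. Also, the conditional expectation of $c^k$ given $w$ and $q$ is $M_k(pq)$. So Theorem~\ref{thm:moments} and the Weierstrass approximation theorem give
\begin{equation}
  \E\bigl[f(z)\,g(c)\bigr]=\E\bigl[\Lambda_{x,y(\gamma)}(f)\,g(\gamma)\bigr]
  \label{e:joint}
\end{equation}
for every $f\in\Sym$ and every continuous function $g$ on $[0,1]$.

\begin{theorem}
  Let $\theta\ge1/2$ and $x,y\in G^N$, and suppose at least $N-2$ coordinates of $y$ are equal. There is a unique compactly supported probability measure $\pi_{x,y}$ on configurations such that
  \[
    J_\lambda(x)\,J_\lambda(y)=\int J_\lambda(z)\,\pi_{x,y}(dz)\qquad\text{for all }\lambda.
  \]
  If $G=\R_{>0}$ and $y=(t_1,t_2,1^{N-2})$, then, with $x$ and $z$ in increasing order, the support satisfies
  \begin{equation}
    \min(1,t_1)\min(1,t_2)\,x_j\le z_j\le\max(1,t_1)\max(1,t_2)\,x_j.
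    \label{e:support}
  \end{equation}
  \label{thm:jack}
\end{theorem}

\begin{proof}
  As an algebra of functions on configurations, $\Sym$ contains the constants, separates points and is closed under complex conjugation. By the Stone--Weierstrass theorem, it is dense in the continuous functions on any compact set. This gives uniqueness. By homogeneity of $J_\lambda$, we may assume $y=(t_1,t_2,1^{N-2})$.

  Suppose first that $x$ has distinct points and $t_1,t_2\ne1$. Let $S$ be the support of the law of $z$ in the two-step chain. It is compact, and for $G=\R_{>0}$ it satisfies \eqref{e:support} by \eqref{e:bound}. Let $f\in\Sym$ be nonnegative on $S$. The left side of \eqref{e:joint} is nonnegative for every $g\ge0$. The function $s\mapsto\Lambda_{x,y(s)}(f)$ is continuous, and $\gamma$ has positive density on $(0,1)$. Hence this function is nonnegative on all of $[0,1]$. At $s=0$ we obtain $\Lambda_{x,y}(f)\ge0$.

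  Since $\Lambda_{x,y}(1)=1$, it follows that $|\Lambda_{x,y}(f)|\le\max_S|f|$ for every $f\in\Sym$ that is real on $S$. Thus $\Lambda_{x,y}$ extends to a positive functional on the continuous functions on $S$. The Riesz representation theorem provides $\pi_{x,y}$.

  In general, approximate $(x,t_1,t_2)$ by triples of the kind just treated. The corresponding measures are supported in a common compact set. Any weak limit point has the required properties, because $J_\lambda$ is continuous.
\end{proof}

For $N=3$ the hypothesis on $y$ holds automatically. For all $N$, the construction also describes the measures explicitly.

\begin{corollary}
  In a two-step chain with $\theta\ge1/2$, the recording variable $c$ has the law of $\gamma$. For almost every $s\in[0,1]$, the conditional law of $z$ given $c=s$ is $\pi_{x,y(s)}$.
\end{corollary}

\begin{proof}
  Taking $f=1$ in \eqref{e:joint} gives the law of $c$. Then \eqref{e:joint} says that $\E[J_\lambda(z)\mid c]=J_\lambda(x)J_\lambda(y(c))$ almost surely, for each of the countably many $\lambda$. Now use the uniqueness in Theorem~\ref{thm:jack}.
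\end{proof}

\subsection{Bessel functions}

The Bessel function of type $A_{N-1}$ with multiplicity $\theta$ is a scaling limit of Jack polynomials \cite[\S4]{OO97}.

\begin{proposition}[\cite{OO97}]
  The Bessel function $\Bes(a,x)$ is entire on $\C^N\times\C^N$. For $a_1\ge\cdots\ge a_N\ge0$ and $x\in\C^N$,
  \[
    \Bes(a,x)=\lim_{m\to\infty}J_{\lfloor ma\rfloor}\Bigl(1+\frac{x_1}{m},\ldots,1+\frac{x_N}{m}\Bigr).
  \]
  \label{prop:limit}
\end{proposition}

Since $J_\lambda$ has nonnegative coefficients with sum $1$, the functions on the right are bounded by $\exp\bigl((a_1+\cdots+a_N)\max_j|x_j|\bigr)$. By Montel's theorem, the convergence is therefore locally uniform in $x$.

\begin{theorem}
  Let $\theta\ge1/2$ and $x,y\in\R^N$, and suppose at least $N-2$ coordinates of $y$ are equal. There is a compactly supported probability measure $\nu_{x,y}$ on $\R^N$ such that
  \[
    \Bes(a,x)\,\Bes(a,y)=\int\Bes(a,z)\,\nu_{x,y}(dz)\qquad\text{for all }a\in\C^N.
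  \]
\end{theorem}

\begin{proof}
  For large $m$, apply Theorem~\ref{thm:jack} to $1^N+x/m$ and $1^N+y/m$. List the points of $z$ in increasing order, and let $\nu_m$ be the law of $m(z-1^N)$ under the resulting measure. By \eqref{e:support} and homogeneity, the $\nu_m$ are supported in a common compact set. Let $\nu_{x,y}$ be a weak limit point.

  Take $\lambda=\lfloor ma\rfloor$ and pass to the limit along the corresponding subsequence. Proposition~\ref{prop:limit} and locally uniform convergence give the formula for $a_1\ge\cdots\ge a_N\ge0$. Both sides are entire in $a$, and this cone has nonempty interior in $\R^N$. So the formula holds for all $a$.
\end{proof}

For $0<\theta<1/2$, Theorem~\ref{thm:moments} still determines the rank two product functional, but the $M_k(pq)$ need not be the moments of a measure on $[0,1]$. Positivity in that range would have to come from the integration over $\kappa$, and we leave it open.

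\appendix

\section{Example of a joint moment}

We check \eqref{e:moments} directly for $k=1$ and $f(z)=z_1+\cdots+z_N$. Write $a=t_1-1$, $b=t_2-1$ and $X=\sum_jx_j$. Expanding \eqref{e:step} at infinity, for the two steps and for the reverse step, gives
\[
  \sum_j\kappa_j=X+a\sum_jw_jx_j,\qquad
  \sum_jz_j=\sum_j\kappa_j+b\sum_jq_j\kappa_j,\qquad
  \sum_jp_j\kappa_j=t_1\sum_jw_jx_j.
\]
We have $M_1(pq)=\sum_jp_jq_j$, $\E\,q_j=1/N$ and $\E\,q_jq_l=(\theta+\delta_{jl})/(N(N\theta+1))$. Averaging first over $q$ and then over $w$, we find
\[
  \E\bigl[f(z)M_1(pq)\bigr]=\frac{X}{N}\Bigl(\frac{N+a+b}{N}+\frac{ab\,(\theta+1)}{N(N\theta+1)}\Bigr).
\]
On the other side, $f=NJ_{(1)}$, and \eqref{e:ys} gives $\Lambda_{x,y(s)}(f)=X(N+a+b+abs)/N$. Since $\E\,\gamma=1/N$ and $\E\,\gamma^2=(\theta+1)/(N(N\theta+1))$, the right side of \eqref{e:moments} has the same value.

\end{document}
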